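\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bW}{\mathbb{W}}
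\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Wick}{Wick}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ad}{ad}

\title{The excitation spectrum of the mean-field Bose gas at a degenerate Hartree minimizer via a soft-mode normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a trapped mean-field Bose gas whose Hartree minimizer is unique but may be degenerate, as it is at a continuous quantum phase transition. With no condition on the Hessian, we show that the lowest eigenvalues agree, to any order in the inverse particle number, with those of a polynomial Hamiltonian in finitely many modes. At a quartic minimum this gives a spectral gap of order $N^{-1/3}$, a critical window of width $N^{-2/3}$, and a non-Gaussian limit law in the ground state. This extends Bogoliubov theory to the critical point.
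\end{abstract}

\section{Introduction}\label{sec:intro}

The mean-field Bose gas is the basic setting in which Bogoliubov's theory of collective excitations~\cite{Bog} has been made rigorous. Let $T$ be a self-adjoint operator on a separable Hilbert space $\fh$, bounded below and such that $\Tr(T+C)^{-p}<\infty$ for some $C,p>0$. Let $w,w'$ be bounded self-adjoint operators on $\fh\otimes\fh$ which commute with the exchange of the factors, and set $w_\tau:=w+\tau w'$ for $\tau\in\RR$. The Hamiltonian
\begin{equation}\label{eq:H}
H_N(\tau):=\sum_{i=1}^N T_i+\frac1{N-1}\sum_{i<j}(w_\tau)_{ij}
\end{equation}
acts on the symmetric tensor power $\otimes_s^N\fh$. The standard example is a Schr\"odinger operator $T$ on a torus or in a polynomial trap, with bounded pair potentials. The Lipkin--Meshkov--Glick spin model is an example with $\fh=\CC^2$.

To leading order the ground state is governed by the Hartree functional $\cE_\tau(u):=\<u,Tu\>+\frac12\<u\otimes u,w_\tau\,u\otimes u\>$; see~\cite{LNR14}. We assume throughout that $\cE_0$ has a minimizer $u_0$ on the unit sphere which is unique up to a phase, and we write $\lambda_1\le\lambda_2\le\cdots$ for the eigenvalues of $H_N(\tau)-N\cE_\tau(u_0)$. Let $Q$ project onto $\fh_+:=u_0^\perp$, let $T_+:=QTQ$, and for $z\in\fh_+$ with $\|z\|<1$ define
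\begin{equation}
F_\tau(z):=\cE_\tau\big(\sqrt{1-\|z\|^2}\,u_0+z\big)-\cE_\tau(u_0).
\end{equation}
The Hartree equation gives $u_0\in\Dom T$, so $F_\tau(z)-\<z,T_+z\>$ is real analytic. The quadratic part of $F_0$ is $q(z)=\Re\<z,Lz\>$, where $L\ge0$ is real-linear and $L-T_+$ is bounded. Hence $\cK:=\ker L$ is a finite-dimensional real vector space. The Bogoliubov Hamiltonian $\bH_B$ is the normal-ordered second quantization of $q$, and $E_B$ denotes the bottom of its spectrum. For a non-degenerate minimizer the following is known.

\begin{theorem}[\cite{Sei,GS,LNSS}]\label{thm:known}
If $\cK=\{0\}$ and $\tau=0$, then for every $j$, $\lambda_j$ converges to the $j$th eigenvalue of $\bH_B$ as $N\to\infty$.
\end{theorem}

In this situation the spectrum has been expanded to all orders in~\cite{BPS}, and one-body observables obey a Gaussian central limit theorem on the scale $N^{1/2}$; see~\cite{BP}. Analogous results in the Gross--Pitaevskii regime are given in~\cite{BBCS,RS}, and for mean-field spin systems in~\cite{MW}.

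Non-degeneracy fails exactly at a continuous phase transition, and $\bH_B$ then carries no information about the spacing of the lowest levels. Nam and Seiringer~\cite{NS} showed that in the degenerate case eigenvalues can accumulate at $E_B$. They left open the analysis of the excitation spectrum, including the question whether $\lambda_1$ is bounded below uniformly in $N$. In physics, finite-size scaling arguments going back to Botet, Jullien and Pfeuty~\cite{BJP,BJ} predict a gap of order $N^{-1/3}$ in a window of width $N^{-2/3}$. See~\cite{DV} for the Lipkin--Meshkov--Glick model, and~\cite{KSU,ZOTS} for the critical behaviour of attractive condensates. When $\fh$ is finite-dimensional, $H_N$ is a Toeplitz operator, and certain degenerate minima have been treated rigorously in~\cite{Del}.

We determine the excitation spectrum for an arbitrary Hessian. Theorem~\ref{thm:main} of Section~\ref{sec:reduction} reduces it to that of a polynomial Hamiltonian in the finitely many modes of zero frequency. The proof uses the excitation map of~\cite{LNSS} and a normal form of Birkhoff or Schrieffer--Wolff type~\cite{SW,Sjo,CVN}, implemented by cut-off polynomial generators in the spirit of~\cite{BBCS}. The a priori estimate which usually comes from non-degeneracy is obtained instead from the {\L}ojasiewicz inequality, which holds at every isolated minimum of an analytic function.

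Our principal application concerns the usual type of critical point.

\begin{assumption}\label{ass:crit}
The space $\cK$ has dimension $d\ge1$, and:
\begin{enumerate}
\item[(a)] some conjugation on $\fh$ commutes with $T,w,w'$ and fixes $u_0$ and every element of $\cK$;
\item[(b)] the linear part of $\partial_\tau F_\tau$ vanishes on $\cK$;
\item[(c)] the quartic form $V_0$ defined in~\eqref{eq:V} is strictly positive on $\RR^d\setminus\{0\}$.
\end{enumerate}
\end{assumption}

For pair potentials and Schr\"odinger operators without magnetic field, (a) is automatic, because by the Perron--Frobenius theorem $u_0>0$ and $q$ is positive definite on imaginary $z$. By (a), $i\cK$ is orthogonal to $\cK$ for the real inner product. We can therefore fix a basis $v_1,\dots,v_d$ of $\cK$ with $\Re\<iv_j,L^{-1}(iv_k)\>=\delta_{jk}$, and we write $x\cdot v:=\sum_jx_jv_j$. The cubic part of $F_0$ vanishes on $\cK$ since $u_0$ is a minimizer. Together with (b), this allows us to define, for $s\in\RR$ and $x\in\RR^d$,
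\begin{equation}\label{eq:V}
\cG_s(x,y):=\lim_{t\to0}t^{-4}F_{st^2}(t\,x\cdot v+t^2y),\qquad V_s(x):=\min_{y}\cG_s(x,y).
\end{equation}
Here $y$ runs over the form domain of $T_+$. As a function of $y$, $\cG_s$ is $q(y)$ plus an affine term, and it is invariant under translations by $\cK$. The function $V_s$ is an even polynomial with leading part $V_0$.

\begin{theorem}\label{thm:critical}
Under Assumption~\ref{ass:crit} there exists $\ell\in\RR^d$ with the following properties. Fix $s\in\RR$, let $\tau=sN^{-2/3}$, and let $e_1<e_2\le\cdots$ be the eigenvalues of
\[
\fa:=-\tfrac14\Delta+V_s(x)+\ell\cdot x\qquad\text{on }L^2(\RR^d).
\]
\begin{enumerate}
\item[(i)] For every $j$, $\lambda_j=E_B+N^{-1/3}\big(e_j+o(1)\big)$. If $e_j$ is simple, then $\lambda_j$ has a complete asymptotic expansion in powers of $N^{-1/3}$.
\item[(ii)] Let $X$ have density $\varphi^2$, where $\varphi$ is the normalized positive ground state of $\fa$. For every bounded self-adjoint $B$ on $\fh$, in the ground state of $H_N(\tau)$,
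\[
N^{-2/3}\sum_{i=1}^N\big(B_i-\<u_0,Bu_0\>\big)\longrightarrow 2\Re\<Bu_0,X\cdot v\>,\qquad
N^{-1/3}\sum_{i=1}^NQ_i\longrightarrow\|X\cdot v\|^2,
\]
in distribution and in the sense of moments.
\item[(iii)] Suppose $R$ is a unitary on $\fh$ with $Ru_0=u_0$ and $R=-1$ on $\cK$, and that $R^{\otimes N}$ commutes with every $H_N(\tau)$. Then $\ell=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The tails of $X$ are lighter than Gaussian, so the first limit in (ii) is non-Gaussian unless it is zero. The vector $\ell$ is a quantum correction, defined in Lemma~\ref{lem:leading}. Theorem~\ref{thm:main} does not need Assumption~\ref{ass:crit}, so it also covers magnetic fields and minima flatter than quartic. We do not treat unbounded interactions, or functionals $\cE_0$ with several minimizers.
\end{remark}

Section~\ref{sec:reduction} states the general reduction theorem, and Section~\ref{sec:critical} deduces Theorem~\ref{thm:critical} from it and works out an example. Section~\ref{sec:wick} collects facts about polynomials in creation and annihilation operators. The reduction theorem is proved in Section~\ref{sec:proof} from two propositions: a bound on the number of excitations, established in Section~\ref{sec:excitations}, and a normal form, constructed in Section~\ref{sec:normal}. The appendix treats the quadratic Hamiltonian.

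\subsection{Notation}
Inner products are antilinear in the first argument. For a semibounded operator $A$, $\lambda_j(A)$ is its $j$th min--max value, taken to be $+\infty$ if $j$ exceeds the dimension. We write $\cF(\cdot)$ for symmetric Fock space, $\Omega$ for its vacuum, $a,a^*$ for the annihilation and creation operators, $\dG$ for second quantization and $\cN$ for the number operator. We set $\Pi:=\ind(\cN\le N)$. Constants $c,C$ do not depend on $N$ or $\tau$, and $O(N^{-\infty})$ means $O(N^{-r})$ for every $r$. After subtracting constants from $T$ and $w'$, we assume that $\cE_\tau(u_0)=0$ for all $\tau$.

\section{Reduction to the soft modes}\label{sec:reduction}

We begin with a normal form for $q$. A \emph{Bogoliubov map} is a bounded real-linear bijection of $\fh_+$ which preserves $\Im\<\cdot,\cdot\>$ and has Hilbert--Schmidt antilinear part. Such a map $\kappa$ is implemented by a unitary $\bU$ on $\cF(\fh_+)$, in the sense that $A\mapsto\bU^*A\bU$ acts on the fields by the substitution $z\mapsto\kappa z$; see~\cite{Sha}. We identify $\cF(\CC^d)$ with $L^2(\RR^d)$ in such a way that
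\begin{equation}
a_j=\sqrt N\,(x_j+i\hat\xi_j),\qquad \hat\xi:=-\frac{i}{2N}\nabla .
\end{equation}

\begin{proposition}\label{prop:quadratic}
There exist integers $d\ge d_0\ge0$ with $2d-d_0=\dim\cK$, an orthogonal decomposition $\fh_+=\CC^d\oplus\fg$, a self-adjoint operator $D\ge\omega>0$ on $\fg$ with compact resolvent, and a Bogoliubov map $\kappa$, such that in the coordinates $z=(x+i\xi,\zeta)$,
\begin{equation}\label{eq:quadratic}
q\big(\kappa(x,\xi,\zeta)\big)=\sum_{j\le d_0}\xi_j^2+\<\zeta,D\zeta\>,\qquad
\bU^*\bH_B\bU=E_B+N\sum_{j\le d_0}\hat\xi_j^2+\bD,
\end{equation}
where $\bD:=\dG(D)$. Under Assumption~\ref{ass:crit} we have $d_0=d$, and we can arrange that $\kappa(x,0,0)=x\cdot v$.
\end{proposition}

We call the modes in $\CC^d$ \emph{soft} and those in $\fg$ \emph{hard}, and write $\cN=\cN_s+\cN_h$ accordingly. We give $x,\xi,\zeta$ degree one, and we give $\tau$ and a further variable $\hbar$ degree two. For a polynomial $P(x,\xi,\tau,\hbar)$, let $\Op(P)$ be its Weyl quantization in $x$ and $\hat\xi$, with $\hbar=1/N$.

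\begin{theorem}\label{thm:main}
There is a real formal power series
\[
\Phi(x,\xi,\tau,\hbar)=\sum_{j\le d_0}\xi_j^2+\hbar E_B+(\text{terms of degree}\ge3)
\]
with the following properties.
\begin{enumerate}
\item[(i)] For each $\theta\in(0,1)$ there is $\sigma\in(0,1/8]$ for which the following holds. Fix an integer $n>2/\sigma$, and let $\Phi_n$ be the part of $\Phi$ of degree at most $n$. Let $h$ be the compression of $N\Op(\Phi_n)$ to the finite-dimensional subspace $\{\cN_s\le N^{1-\sigma}\}$ of $L^2(\RR^d)$, and put
\[
\bK^\pm:=h\otimes1+(1\pm N^{-\sigma/3})\,1\otimes\bD,\qquad \delta:=N^{1-n\sigma/2}.
\]
Then for all large $N$, all $|\tau|\le N^{-\theta}$ and all $j$ with $\min\{\lambda_j,\lambda_j(\bK^+)\}\le N^{1-\theta}$,
\begin{equation}\label{eq:main}
\lambda_j(\bK^-)-\delta\le\lambda_j\le\lambda_j(\bK^+)+\delta .
\end{equation}
\item[(ii)] There is a formal map $\chi_\tau$ such that
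\begin{equation}\label{eq:classical}
F_\tau\circ\kappa\circ\chi_\tau(x,\xi,\zeta)=\Phi(x,\xi,\tau,0)+\<\zeta,D\zeta\>+\cdots,
\end{equation}
where the omitted terms have degree at least three and are at least quadratic in $\zeta$. It is a composition of time-one flows of homogeneous Hamiltonians of degrees $3,4,\dots$. These vanish on $\{\zeta=0\}$, and their vector fields take values in $\CC^d\oplus\Dom D$.
\end{enumerate}
\end{theorem}

Each coefficient of $\Phi$ is given by a finite recursion, described in Section~\ref{sec:normal}. Since $\bD$ has a simple zero eigenvalue and a gap $\omega$, and $\lambda_1\le0$, \eqref{eq:main} gives
\begin{equation}\label{eq:low}
|\lambda_j-\lambda_j(h)|\le\delta\qquad\text{whenever }\lambda_j(h)\le\lambda_1(h)+\omega/2 .
\end{equation}
By increasing $n$, the error $\delta$ can be made smaller than any fixed power of $1/N$.

There is a companion statement for ground states. For bounded self-adjoint $B$ on $\fh$, put $B_N:=N^{-1}\sum_i(B_i-\<u_0,Bu_0\>)$. Let $\nu=1$ and $b(z)=2\Re\<Bu_0,z\>$, except when $B=Q$, in which case let $\nu=2$ and $b(z)=\|z\|^2$.

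\begin{proposition}\label{prop:states}
In the setting of Theorem~\ref{thm:main}(i), suppose that $\lambda_2(h)-\lambda_1(h)\ge1/N$, and let $\Psi_N$ and $\varphi_N$ be normalized ground states of $H_N(\tau)$ and $h$. For each integer $1\le r\le n/2$ there is a polynomial $P(x,\xi,\tau,\hbar)$ such that
\[
\<\Psi_N,B_N^r\Psi_N\>=\<\varphi_N,\Op(P)\varphi_N\>+O\big(\sqrt{N\delta}\big).
\]
Every term of $P-b(\kappa(x,\xi,0))^r$ has degree greater than $r\nu$, or has degree $r\nu$ and is divisible by $\hbar$.
\end{proposition}

We will often use the elementary fact that on vectors with $\cN_s\le N^{1-\sigma}+C$, the quantization of a monomial of degree $k$ in $(x,\xi,\hbar)$ has norm $O(N^{-k\sigma/2})$. A first consequence of Theorem~\ref{thm:main} is that~\eqref{eq:low} applies to every fixed $j$ at a degenerate minimizer, and that $\lambda_1$ is bounded below.

\begin{corollary}
If $\cK\ne\{0\}$ and $\tau=0$, then $\lambda_j\to E_B$ for every $j$.
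\end{corollary}

\begin{proof}
Take $n$ odd. Since $F_0\ge0$, setting $\zeta=0$ in~\eqref{eq:classical} shows that
\[
P(x,\xi):=\Phi_n(x,\xi,0,0)+C(|x|^2+|\xi|^2)^{(n+1)/2}\ge0
\]
on $\RR^{2d}$, for $C$ large. Fix $\eta>0$, and convolve $P$ with the centred Gaussian of variance $\hbar/(4\eta)$ in each $x_j$ and $\hbar\eta/4$ in each $\xi_j$. This Gaussian is the Wigner function of a pure state, so the convolution has nonnegative Weyl quantization. The convolution equals $P+\hbar\eta d_0/4$, plus terms of degree at least three that are divisible by $\hbar$. Hence $h\ge E_B-\eta d_0/4-o(1)$.

Conversely, $N\sum_{j\le d_0}\hat\xi_j^2$ is an $N$-independent operator on $\cF(\CC^d)$ whose essential spectrum contains zero. On any fixed vector with finitely many particles, the higher terms of $h$ are $O(N^{-1/2})$. So $\limsup\lambda_j(h)\le E_B$. Let $\eta\to0$ and apply~\eqref{eq:low}.
\end{proof}

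\section{Finite-size scaling at the critical point}\label{sec:critical}

Throughout this section Assumption~\ref{ass:crit} is in force. Besides their degrees, we give $x,\xi,\tau,\hbar$ the \emph{weights} $1,2,2,3$.

\begin{lemma}\label{lem:leading}
The terms of $\Phi$ of weight at most four are
\[
\hbar E_B+|\xi|^2+V_\tau(x)+\hbar\,\ell\cdot x,
\]
where $\ell_j$ is defined to be the coefficient of $\hbar x_j$.
\end{lemma}

\begin{proof}
The only monomials of weight at most four that contain $\hbar$ are $\hbar$ and $\hbar x_j$, so we may set $\hbar=0$. Evaluate~\eqref{eq:classical} at $(tx,t^2\xi,t^2\zeta)$ with $\tau=st^2$. The Hamiltonians generating $\chi_\tau$ vanish on $\{\zeta=0\}$, so the soft components of their vector fields are $O(t^3)$. The argument of $F_\tau$ is therefore
\[
t\,x\cdot v+t^2\kappa(0,\xi,\zeta+\zeta_*)+O(t^3),
\]
where $\zeta_*$ depends only on $(x,s)$. Since $x\cdot v\in\ker L$, the $O(t^3)$ term changes $F_\tau$ by $O(t^5)$. The omitted terms in~\eqref{eq:classical} are also $O(t^5)$. Thus $\Phi|_{\hbar=0}$ has no terms of weight less than four, and its part $\Phi^{[4]}$ of weight four satisfies
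\[
\Phi^{[4]}(x,\xi,s)+\<\zeta,D\zeta\>=\cG_s\big(x,\kappa(0,\xi,\zeta+\zeta_*)\big).
\]
As a function of $\xi$, $\Phi^{[4]}$ is $|\xi|^2$ plus an affine term. Minimizing over $(\xi,\zeta)$ shows that its minimum is $V_s(x)$. Because $\kappa$ is symplectic, the minimum is attained at $\xi_j=\Im\<v_j,y_*\>$, where $y_*$ minimizes $\cG_s(x,\cdot)$. This function is convex and invariant under the conjugation, so $y_*$ can be taken real. The minimum is thus at $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Apply Theorem~\ref{thm:main} with $\theta=1/2$ and $n$ large. Put $\eps:=N^{-1/3}$ and rescale by $x=\eps Y$, so that $\hat\xi=\eps^2\Xi$ with $\Xi:=-\frac i2\nabla_Y$. Also $\tau=s\eps^2$ and $\hbar=\eps^3$, so a term of $\Phi$ of weight $r$ contributes a multiple of $\eps^{r-3}$ to $N\Op(\Phi_n)$. By Lemma~\ref{lem:leading},
\begin{equation}\label{eq:rescaled}
N\Op(\Phi_n)=E_B+\eps\Big(\fa+\sum_{k\ge1}\eps^k\mathfrak b_k\Big).
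\end{equation}
The sum is finite, and $\mathfrak b_k$ is a combination of monomials in $Y$ and $\Xi$ of weight at most $4+k$. It does not depend on $n$ once $n\ge4+k$.

We claim that for $k\ge1$ and $f$ in the subspace $\{\cN_s\le N^{1-\sigma}\}$,
\begin{equation}\label{eq:relative}
\eps^k|\<f,\mathfrak b_kf\>|\le CN^{-\sigma/2}\big\<f,(1+|\Xi|^2+|Y|^4)f\big\>.
\end{equation}
Reordering the factors of a monomial produces monomials of lower weight, so by induction it suffices to treat one ordering of each. A monomial of weight at most four is a product of two monomials of weight at most two, and the Cauchy--Schwarz inequality applies, since $\eps\le N^{-\sigma/2}$. A monomial of weight $r$ with $4<r\le4+k$ can be ordered as $AMA'$, where $A$ and $A'$ have weight two. Then $\eps^{r-4}M$ is a nonconstant monomial in $x$ and $\hat\xi$, and $A'f$ lies in $\{\cN_s\le N^{1-\sigma}+2\}$. Hence $\eps^k\|MA'f\|\le CN^{-\sigma/2}\|A'f\|$, and~\eqref{eq:relative} follows.

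By Assumption~\ref{ass:crit}(c), $1+|\Xi|^2+|Y|^4\le C(\fa+C)$. So~\eqref{eq:rescaled} and~\eqref{eq:relative} give $\lambda_j(h)\ge E_B+\eps(e_j-o(1))$.

For the reverse inequality, note that $\cN_s=\eps^{-1}|Y|^2+\eps|\Xi|^2-d/2$. Projecting a fixed Schwartz function of $Y$ onto $\{\cN_s\le N^{1-\sigma}\}$ therefore changes it by $O(N^{-\infty})$ in every Schwartz seminorm. The eigenfunctions of $\fa$ are Schwartz functions, and using them as trial vectors gives $\lambda_j(h)\le E_B+\eps(e_j+o(1))$. With~\eqref{eq:low}, this proves the first claim of (i).

Now let $e_j$ be simple. The reduced resolvent of $\fa$ at $e_j$ preserves Schwartz space. The Rayleigh--Schr\"odinger recursion for~\eqref{eq:rescaled} thus yields, for each $K$, Schwartz functions $f_k$ and numbers $c_k$, with $c_0=e_j$, such that $f:=\sum_{k\le K}\eps^kf_k$ solves the eigenvalue equation with eigenvalue $E_B+\eps\sum_{k\le K}\eps^kc_k$ up to $O(\eps^{K+2})$. After projection, the same is true for $h$. By what was just shown, every eigenvalue of $h$ other than $\lambda_j(h)$ is at distance at least $c\eps$ from this number. Hence
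\[
\lambda_j(h)=E_B+\eps\sum_{k\le K}\eps^kc_k+O(\eps^{K+2}),
\]
and the corresponding eigenvector is within $O(\eps^{K+1})$ of $f/\|f\|$. Taking $n$ large in~\eqref{eq:low} completes the proof of (i).

For (ii), take $j=1$, so that $f_0=\varphi$, and apply Proposition~\ref{prop:states} with $n$ and $K$ large in terms of $r$. The operator $\Op(P)$ is bounded uniformly on $\{\cN_s\le N^{1-\sigma}\}$, so we may replace $\varphi_N$ by $f/\|f\|$. A term of weight $r'$ then contributes $O(\eps^{r'})$. The only terms of $P$ of weight at most $r\nu$ are those of $b(x\cdot v)^r$. It follows that
\[
\eps^{-r\nu}\<\Psi_N,B_N^r\Psi_N\>\longrightarrow\int b(Y\cdot v)^r\varphi(Y)^2\,\mathrm dY .
\]
Since $\varphi$ decays faster than any Gaussian, $b(X\cdot v)$ has finite exponential moments, and is determined by its moments. This proves (ii).

For (iii), take $v\in\cK$ and $B=|u_0\>\<v|+|v\>\<u_0|$, so that $RBR^*=-B$. By (i) the ground state is simple for large $N$, so it is an eigenvector of $R^{\otimes N}$, and $B_N$ has a symmetric law. By (ii) every linear function of $X$ has a symmetric law, and so $\varphi$ is even. Then $V_s(x)+\ell\cdot x=e_1+\Delta\varphi/(4\varphi)$ is even, which forces $\ell=0$.
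\end{proof}

\subsection{Attractive bosons on a ring}
Let $\fh=L^2(\RR/2\pi\mathbb Z,\mathrm d\alpha/2\pi)$, $T=-\partial_\alpha^2$ and $w_\tau=-(1+\tau)\cos(\alpha-\alpha')$. Then
\[
\cE_\tau(u)=\|u'\|^2-\tfrac12(1+\tau)|m|^2,\qquad m:=\<u,e^{i\alpha}u\>.
\]
We first check that the constant function is the unique minimizer of $\cE_0$. Let $c_k$ be the moduli of the Fourier coefficients of a unit vector $u$, and put $\mu:=\sum_kc_kc_{k+1}\ge|m|$. For neighbouring indices $k,k'$ with $|k|<|k'|$, we have $\mu c_kc_{k'}\le\frac14\mu^2c_k^2+c_{k'}^2$. Summing over all such pairs gives $\mu^2/2\le(1-c_0^2)(1-\mu^2/4)$. Since $\|u'\|^2\ge1-c_0^2$, it follows that $\cE_0(u)>0$ unless $c_0=1$.

The kernel $\cK$ is spanned by $v_1=\sqrt2\cos\alpha$ and $v_2=\sqrt2\sin\alpha$, and $L(iv_j)=iv_j$. In $\bH_B$, each of these two modes contributes $\frac12a^*a-\frac14(a^2+a^{*2})$, which has infimum $-\frac14$, and the other modes are free. Thus $E_B=-\frac12$.

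For $x=(x_1,0)$, the only component of $y$ which enters the affine part of $\cG_s$ is $\eta\sqrt2\cos2\alpha$ with $\eta$ real. Along it, $\cG_s=x_1^4-sx_1^2+4\eta^2-\sqrt2\,x_1^2\eta$. By rotation invariance, $V_s(x)=\frac78|x|^4-s|x|^2$. Rotation by $\pi$ shows that $\ell=0$. Hence for $\tau=sN^{-2/3}$,
\[
\lambda_j\big(H_N(\tau)\big)=-\tfrac12+N^{-1/3}\,\lambda_j\big(-\tfrac14\Delta_{\RR^2}+\tfrac78|x|^4-s|x|^2\big)+o(N^{-1/3}).
\]

\section{Wick polynomials and excitations}\label{sec:wick}

From now on we fix $\theta\in(0,1)$ and assume $|\tau|\le N^{-\theta}$. For $\psi\in\cF(\fh_+)$, let $a^{\otimes l}\psi\in(\otimes_s^l\fh_+)\otimes\cF(\fh_+)$ be the vector obtained by annihilating $l$ particles, so that $\|a^{\otimes l}\psi\|\le\|\cN^{l/2}\psi\|$. For a bounded operator $G:\otimes_s^l\fh_+\to\otimes_s^{l'}\fh_+$, define $\Wick(G)$ by
\begin{equation}\label{eq:wick}
\<\psi',\Wick(G)\psi\>:=N^{-(l+l')/2}\big\<a^{\otimes l'}\psi',(G\otimes1)\,a^{\otimes l}\psi\big\>.
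\end{equation}
Let $\cA_k$ be the span of the monomials $\tau^i\hbar^{i'}\Wick(G)$ with $l+l'+2i+2i'=k$, where $\hbar=1/N$ and $G$ is independent of $N$ and $\tau$. We say that its elements have degree $k$. The operator norms of the kernels $G$ make $\cA_k$ a Banach space. The \emph{symbol} of an element is obtained by setting $\hbar=0$ and replacing $\Wick(G)$ by $\<z^{\otimes l'},Gz^{\otimes l}\>$. Put $\cM:=(\cN+1)/N+|\tau|$.

\begin{lemma}\label{lem:algebra}
Let $A\in\cA_k$ and $A'\in\cA_{k'}$.
\begin{enumerate}
\item[(i)] $AA'\in\cA_{k+k'}$ and $N[A,A']\in\cA_{k+k'-2}$, and both depend boundedly on $A$ and $A'$. Their symbols are the product and, up to a fixed constant, the Poisson bracket of the symbols of $A$ and $A'$.
\item[(ii)] $A$ changes $\cN$ by at most $k$, and $\|A\psi\|\le C\|\cM^{k/2}\psi\|$.
\item[(iii)] If $\bU$ implements a Bogoliubov map $\kappa$, then $\bU^*A\bU\in\cA_k$, and its symbol is that of $A$ composed with $\kappa$.
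\end{enumerate}
\end{lemma}

\begin{proof}
By Wick's product formula~\cite[Section 2]{AN}, $\Wick(G)\Wick(G')=\sum_{i\ge0}\hbar^i\Wick(G_i)$. Here $G_i$ is a multiple of the symmetrized composition of $G$ and $G'$ along $i$ tensor factors, so $\|G_i\|\le C\|G\|\|G'\|$. This gives (i), and (ii) is immediate from~\eqref{eq:wick}.

For (iii), the polar decomposition writes $\kappa$ as a unitary times the exponential of a symmetric antilinear Hilbert--Schmidt map. The claim is clear for the unitary factor. The other factor is implemented by $e^{NS}$, with $S\in\cA_2$ skew-symmetric and independent of $\tau$. By (i), $A\mapsto N[A,S]$ is a bounded linear map on $\cA_k$. Conjugation by $e^{NS}$ is its exponential.
\end{proof}

Let $0<\gamma\le\theta$. We call a family of subspaces of $\cF(\fh_+)$, indexed by $(N,\tau)$, \emph{$\gamma$-localized} if for every $r$ there is $C_r$ such that all its vectors satisfy
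\[
\|\cN^r\psi\|\le C_rN^{(1-\gamma)r}\|\psi\|.
\]
On such a family an element of $\cA_k$ has norm $O(N^{-k\gamma/2})$. Moreover, for every $\gamma'<\gamma$ and every $r$,
\begin{equation}\label{eq:tail}
\|\cN^r\,\ind(\cN>N^{1-\gamma'})\,\psi\|=O(N^{-\infty})\|\psi\|.
\end{equation}

\begin{lemma}\label{lem:flow}
Let $S\in\cA_k$ be skew-symmetric, with $k\ge3$, and let $\bT:=N\Pi S\Pi$. The unitaries $e^{t\bT}$, uniformly for $|t|\le1$, and the implementers of Bogoliubov maps, preserve $\gamma$-localization. If $A$ is a finite sum of elements of positive degree and $\ad A:=N[A,S]$, then for unit vectors $\psi$ in a $\gamma$-localized family and every $n$,
\begin{equation}\label{eq:lie}
\<e^{\bT}\psi,Ae^{\bT}\psi\>=\sum_{i<n}\frac1{i!}\<\psi,(\ad^iA)\psi\>+O(N^{-(n+1)\gamma/2}).
\end{equation}
\end{lemma}

\begin{proof}
Put $\cM_\gamma:=\cN/N+N^{-\gamma}$, so that $\cM\le2\cM_\gamma$. A bounded change in $\cN$ alters $\cM_\gamma^r$ by at most $CN^{-1}\cM_\gamma^{r-1}$. By Lemma~\ref{lem:algebra}(ii),
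\[
\pm[\cM_\gamma^r,\bT]\le C\,\Pi\,\cM_\gamma^{r-1+k/2}\le C\cM_\gamma^r,
\]
and Gr\"onwall's inequality gives the first claim. For $k=2$ the same bound holds without the cutoff $\Pi$, which covers Bogoliubov maps.

Let $\psi_t:=e^{t\bT}\psi$. By~\eqref{eq:tail}, the cutoff can be removed in commutators, and so
\[
\frac{\mathrm d}{\mathrm dt}\<\psi_t,A\psi_t\>=\<\psi_t,(\ad A)\psi_t\>+O(N^{-\infty}).
\]
Iterate this $n$ times. Each application of $\ad$ raises the degree by $k-2\ge1$, so the remainder has degree at least $n+1$.
\end{proof}

Every $\Psi\in\otimes_s^N\fh$ can be written uniquely as $\sum_ku_0^{\otimes(N-k)}\otimes_s\psi_k$ with $\psi_k\in\otimes_s^k\fh_+$. This identifies $\otimes_s^N\fh$ unitarily with $\Pi\cF(\fh_+)$; see~\cite[Section 2.3]{LNSS}. Under this identification $\sum_iQ_i$ becomes $\cN$, and $a^*(f)a(u_0)$ becomes $a^*(f)\sqrt{N-\cN}$ for $f\in\fh_+$. Let $\bH_N$ be the image of $H_N(\tau)$.

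\begin{lemma}\label{lem:expansion}
There are symmetric elements $A_k\in\cA_k$, $k\ge3$, whose symbols are the terms of degree $k$ in the Taylor series of $F_\tau$, such that $\bP_n:=\bH_B+N\sum_{k=3}^nA_k$ satisfies
\[
\|(\bH_N-\Pi\bP_n)\psi\|\le CN\|\cM^{(n+1)/2}\psi\|\qquad\text{for }\psi=\Pi\psi .
\]
The observable $B_N$ has an expansion of the same kind, without the factor $N$. It starts in degree $\nu$, with a term which is independent of $\tau$ and has symbol $b$.
\end{lemma}

\begin{proof}
Write $H_N$ in second-quantized form, and split each field into its components along $u_0$ and $\fh_+$. Then $\bH_N-\dG(T_+)$ is $N$ times a finite sum of operators of the form~\eqref{eq:wick}, with $l,l'\le2$ and with $G\otimes1$ replaced by $\tau^iG\otimes f(\cN/N,\hbar)$. Each $f(t,\hbar)$ is a product of factors $(1-t)_+^{1/2}$, $(1-t-\hbar)_+^{1/2}$ and $(1-\hbar)^{-1}$. It is bounded on the relevant range and analytic at the origin. It therefore equals its Taylor polynomial of order $r-1$, up to $O((t+\hbar)^r)$, for every $r$.

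Since $\cN/N\in\cA_2$, the Taylor polynomials give finite sums of homogeneous elements, and the remainders obey the stated bound. Setting $\hbar=0$ and passing to symbols recovers $F_\tau(z)-\<z,T_+z\>$. There are no constant terms, because $\<\Omega,\bH_N\Omega\>=N\cE_\tau(u_0)=0$, and no terms of degree one, by the Hartree equation. The terms of degree two combine with $\dG(T_+)$ to give $\bH_B$. The argument for $B_N$ is the same.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof rests on two propositions. The first takes the place of the estimate $\bH_B\ge c\,\cN-C$, which is false at a degenerate minimizer.

\begin{proposition}\label{prop:local}
There is $\sigma$ with $0<\sigma\le\min\{1/8,\theta/4\}$ such that the spectral subspaces $\{\bH_N\le N^{1-\theta}\}$ are $2\sigma$-localized.
\end{proposition}

For the second, we use $\cF(\fh_+)=L^2(\RR^d)\otimes\cF(\fg)$ to write any element of $\cA_k$ as a finite sum of terms $\Op(P)\otimes\Wick(G)$, with $G:\otimes_s^l\fg\to\otimes_s^{l'}\fg$. We call such a term \emph{soft} if $l=l'=0$, \emph{regular} if $l,l'\ge1$, and \emph{off-diagonal} otherwise. We apply the same words to sums of terms of one type.

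\begin{proposition}\label{prop:normal}
There are a series $\Phi$ as in Theorem~\ref{thm:main}, satisfying part (ii) of that theorem, and symmetric regular elements $R_k\in\cA_k$, $k\ge3$, with the following property. For each $n$ there is a unitary $\bW=\bU e^{\bT_3}\cdots e^{\bT_n}$, with $\bT_k$ as in Lemma~\ref{lem:flow}, such that for unit vectors $\phi$ in a $\gamma$-localized family and in the form domain of $\bD$,
\begin{equation}\label{eq:normal}
\<\bW\phi,\bP_n\bW\phi\>=\Big\<\phi,\Big(N\Op(\Phi_n)+\bD+N\sum_{k=3}^nR_k\Big)\phi\Big\>+O(N^{1-(n+1)\gamma/2}).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove~\eqref{eq:main}. Put $\Pi':=\ind(\cN_s\le N^{1-\sigma})\,\ind(\cN_h\le N^{1-\sigma})$, and let $\phi=\Pi'\phi$. For $l\ge1$, annihilating $l$ hard particles from $\phi$ gives a vector of norm at most $N^{(1-\sigma)(l-1)/2}\|\cN_h^{1/2}\phi\|$. A regular term of degree $k$ therefore satisfies
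\[
N\big|\<\phi,\Op(P)\otimes\Wick(G)\,\phi\>\big|\le CN^{-(k-2)\sigma/2}\<\phi,\cN_h\phi\>.
\]
Since $k\ge3$ and $\bD\ge\omega\cN_h$, for large $N$ we obtain
\begin{equation}\label{eq:sandwich}
\<\phi,\bK^-\phi\>\le\Big\<\phi,\Big(N\Op(\Phi_n)+\bD+N\sum_{k=3}^nR_k\Big)\phi\Big\>\le\<\phi,\bK^+\phi\>.
\end{equation}

We first prove the lower bound. If $\lambda_j>N^{1-\theta}$, then by hypothesis $\lambda_j(\bK^-)\le\lambda_j(\bK^+)\le N^{1-\theta}$, and there is nothing to prove. Otherwise, let $\psi$ be a unit vector in the span of the first $j$ eigenvectors of $\bH_N$, and put $\phi:=\bW^*\psi$. By Proposition~\ref{prop:local} and Lemma~\ref{lem:flow}, these vectors form a $2\sigma$-localized family, uniformly in $j$. By~\eqref{eq:tail}, replacing $\phi$ by $\Pi'\phi$ changes its norm, and the expectations of $N\Op(\Phi_n)$ and $NR_k$, by $O(N^{-\infty})$. It does not increase the expectation of $\bD$, which is nonnegative and commutes with $\Pi'$. Lemma~\ref{lem:expansion}, \eqref{eq:normal} and~\eqref{eq:sandwich} then give
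\begin{equation}\label{eq:lower}
\<\Pi'\phi,\bK^-\Pi'\phi\>\le\<\psi,\bH_N\psi\>+O(N^{1-(n+1)\sigma/2}).
\end{equation}
The vectors $\Pi'\phi$ span a space of dimension $j$, so the min--max principle yields $\lambda_j(\bK^-)\le\lambda_j+\delta$.

For the upper bound we may likewise assume that $\lambda_j(\bK^+)\le N^{1-\theta}$. The terms of degree at least three in $h$ have norm $O(N^{1-3\sigma/2})$, so $h\ge-CN^{1-3\sigma/2}$. On the span of the first $j$ eigenvectors of $\bK^+$ we therefore have $\omega\cN_h\le\bD\le CN^{1-3\sigma/2}$. This span thus lies in the range of $\Pi'$, and is $\sigma$-localized. For a unit vector $\phi$ in it, put $\psi:=\Pi\bW\phi$. The operator $\dG(T_+)$ commutes with $\Pi$ and is bounded below by $-C\cN$, and $\bP_n-\dG(T_+)$ is a Wick polynomial. So by~\eqref{eq:tail}, $\|\psi\|=1+O(N^{-\infty})$ and
\[
\<\psi,\bP_n\psi\>\le\<\bW\phi,\bP_n\bW\phi\>+O(N^{-\infty}).
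\]
Lemma~\ref{lem:expansion}, \eqref{eq:normal} and~\eqref{eq:sandwich} now give
\[
\<\psi,\bH_N\psi\>\le\<\phi,\bK^+\phi\>+O(N^{1-(n+1)\sigma/2}),
\]
and the min--max principle completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:states}]
Let $\psi\in\Pi\cF(\fh_+)$ correspond to $\Psi_N$. The operator $\bK^-$ has the simple ground state $\varphi_N\otimes\Omega$ and a gap of at least $1/N$. By~\eqref{eq:lower} and~\eqref{eq:low}, the energy of $\Pi'\bW^*\psi$ exceeds $\lambda_1(h)$ by $O(\delta)$. Hence, up to a phase,
\[
\|\psi-\Pi\bW(\varphi_N\otimes\Omega)\|=O\big(\sqrt{N\delta}\big).
\]
Since $B_N$ is uniformly bounded, we may compute the expectation of $B_N^r$ in the $\sigma$-localized vector $\Pi\bW(\varphi_N\otimes\Omega)$ instead.

By Lemmas~\ref{lem:expansion} and~\ref{lem:algebra} and by~\eqref{eq:tail}, we can replace $B_N^r$ by a finite sum of homogeneous elements, with error $O(\delta)$. The lowest of these has degree $r\nu$ and symbol $b^r$, and is independent of $\tau$. Conjugation by $\bU$ preserves degrees and composes symbols with $\kappa$. By~\eqref{eq:lie}, conjugation by $e^{\bT_k}$ only adds terms of higher degree. Finally, only soft terms have nonzero expectation in the vacuum of $\cF(\fg)$. Their sum is $\Op(P)$, with $P$ as stated.
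\end{proof}

\section{Bounding the number of excitations}\label{sec:excitations}

We prove Proposition~\ref{prop:local} by first showing that the minimizer can be degenerate only to finite order.

\begin{lemma}\label{lem:loj}
There are $m\ge4$ and $c>0$ such that $\cE_0(u)\ge c\|Qu\|^m$ for every unit vector $u$.
\end{lemma}

\begin{proof}
Since $T$ has compact resolvent, every minimizing sequence converges to $u_0$ up to phases. It therefore suffices to show that $F_0(z)\ge c\|z\|^m$ for small $z$.

Write $z=k+y$, with $k\in\cK$ and $y$ in the real orthogonal complement, on which $L\ge c$. The function $F_0-q$ is analytic and vanishes to third order. So for small $k$, the function $y\mapsto F_0(k+y)$ is uniformly convex near zero. By the analytic implicit function theorem, it has a critical point $y(k)=O(\|k\|^2)$ which depends analytically on $k$, with values in $\Dom L$. Thus
\[
F_0(k+y)\ge f(k)+c\|y-y(k)\|^2,\qquad f(k):=F_0(k+y(k)).
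\]
The function $f$ is real analytic on a neighbourhood of zero in the finite-dimensional space $\cK$. By uniqueness of the minimizer it is strictly positive for $k\ne0$. The {\L}ojasiewicz inequality~\cite[Section 6]{BM} gives $f(k)\ge c\|k\|^m$ for some $m$, which we may increase to be at least four.
\end{proof}

Set $\vartheta:=\min\{\theta,1/(p+2)\}$, $\sigma:=\vartheta/m$ and $\eta:=N^{2\sigma-\vartheta}$.

\begin{lemma}\label{lem:coercive}
There is $C_0$ such that $\bH_N\ge\eta\,\cN-C_0N^{1-\vartheta}$ for all large $N$.
\end{lemma}

\begin{proof}
We follow the method of~\cite{LNR16}. Let $\Gamma$ be the two-particle density matrix, of trace one, of a state in $\otimes_s^N\fh$, and let $P$ be a finite-rank projection on $\fh$. The quantitative de Finetti theorem~\cite{CKMR}, in the localized form of~\cite[Section 3]{LNR16}, gives a measure $\mu$ of mass at most one on the unit sphere of $P\fh$ such that
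\[
\Tr\Big|P^{\otimes2}\Gamma P^{\otimes2}-\int|u^{\otimes2}\>\<u^{\otimes2}|\,\mathrm d\mu(u)\Big|\le\frac{C\operatorname{rank}P}{N}.
\]
Take $P=\ind(T\le\Lambda)$, which has rank at most $C\Lambda^p$. The expectation of $\bH_N-\eta\cN$ is $\frac N2\Tr(J\Gamma)$, where
\[
J:=T_1+T_2+w_\tau-\eta(Q_1+Q_2).
\]
The operator $T_1+T_2$ commutes with $P^{\otimes2}$, and is at least $\Lambda-C$ on the complement of its range. The other terms of $J$ are bounded. For large $\Lambda$, the Cauchy--Schwarz inequality therefore gives $J\ge P^{\otimes2}JP^{\otimes2}-C/\Lambda$. Also $\|P^{\otimes2}JP^{\otimes2}\|\le C\Lambda$. Hence
\[
\tfrac12\Tr(J\Gamma)\ge\int\big(\cE_\tau(u)-\eta\|Qu\|^2\big)\,\mathrm d\mu(u)-\frac C\Lambda-\frac{C\Lambda^{p+1}}N .
\]
By Lemma~\ref{lem:loj}, the integrand is at least $-C|\tau|-C\eta^{m/(m-2)}$, which is at least $-CN^{-\vartheta}$. Choose $\Lambda=N^{1/(p+2)}$.
\end{proof}

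\begin{proof}[Proof of Proposition~\ref{prop:local}]
We use an exponential weight, as in Agmon's and Combes and Thomas's estimates. Put $\rho:=(C_0+2)N^{1-2\sigma}$ and $Z:=\eta\rho\,\ind(\cN\le\rho)$. By Lemma~\ref{lem:coercive}, $\bH_N+Z\ge2N^{1-\vartheta}$.

Let $G:=e^{\cN/\sqrt N}$. The operator $\bH_N$ changes $\cN$ by at most two, and the parts which change $\cN$ have norm $O(N)$. In the real part of $G\bH_NG^{-1}$, the part which changes $\cN$ by $k$ is multiplied by $\cosh(k/\sqrt N)$. This real part therefore differs from $\bH_N$ by an operator of norm $O(1)$, and so
\[
\big\|Ge^{-t(\bH_N+Z)}G^{-1}\big\|\le e^{-t(2N^{1-\vartheta}-C)}\qquad(t\ge0).
\]
Let $E:=\ind(\bH_N\le N^{1-\theta})$, so that $\|e^{t\bH_N}E\|\le e^{tN^{1-\vartheta}}$. Integrating the derivative of $e^{-t(\bH_N+Z)}e^{t\bH_N}E$ gives
\[
E=\int_0^\infty e^{-t(\bH_N+Z)}\,Z\,e^{t\bH_N}E\,\mathrm dt .
\]
Consequently
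\[
\|GE\|\le\frac{\|GZ\|}{N^{1-\vartheta}-C}\le Ce^{\rho/\sqrt N},\qquad\text{and so}\qquad
\|\ind(\cN>2\rho)E\|\le Ce^{-\rho/\sqrt N}.
\]
Since $\rho/\sqrt N\ge N^{1/4}$ and $\cN\le N$, the range of $E$ is $2\sigma$-localized.
\end{proof}

\section{Proving Proposition~\ref{prop:normal}}\label{sec:normal}

Put $\bH_2:=N\sum_{j\le d_0}\hat\xi_j^2+\bD$. Off-diagonal terms can always be removed, because hard excitations cost energy at least $\omega$, while the soft modes have frequency zero.

\begin{lemma}\label{lem:homological}
For every symmetric off-diagonal $Y\in\cA_k$ there is a skew-symmetric off-diagonal $S\in\cA_k$ such that $[\bH_2,S]=-Y$ and $[\bD,S]\in\cA_k$.
\end{lemma}

\begin{proof}
Write $Y=Y_++Y_+^*$. Here $Y_+$ is a sum of terms $\Op(P)\otimes\Wick(f)$ which create $l\ge1$ hard particles and annihilate none, so that the kernel $f$ is a vector in $\otimes_s^l\fg$. By linearity we may consider one such term.

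Commuting with $\bD$ replaces $f$ by $D^{(l)}f$, where $D^{(l)}:=D_1+\dots+D_l\ge\omega$. Commuting with $N\sum_{j\le d_0}\hat\xi_j^2$ replaces $P$ by $\partial P$, where $\partial:=-i\sum_{j\le d_0}\xi_j\partial_{x_j}$. The operator $\partial$ preserves degrees, and $\partial^{k+1}P=0$. Hence
\[
S_+:=-\sum_{r=0}^k\Op\big((-\partial)^rP\big)\otimes\Wick\big((D^{(l)})^{-r-1}f\big)
\]
satisfies $[\bH_2,S_+]=-Y_+$, and all its kernels lie in $\Dom D^{(l)}$. Take $S:=S_+-S_+^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
By Proposition~\ref{prop:quadratic} and Lemma~\ref{lem:algebra}(iii),
\[
\bU^*\bP_n\bU=E_B+\bH_2+NA,
\]
where $A$ is a sum of symmetric elements of degrees $3,\dots,n$. We remove the off-diagonal terms of $A$ one degree at a time.

Suppose that $A$ has no off-diagonal terms of degree less than $k$, and let $Y$ be its off-diagonal part of degree $k$. Let $S_k$ be given by Lemma~\ref{lem:homological}, and put $\bT_k:=N\Pi S_k\Pi$. Since $\bD$ commutes with $\Pi$, the commutator $[\bD,\bT_k]=N\Pi[\bD,S_k]\Pi$ is bounded. So $e^{t\bT_k}$ preserves the form domain of $\bD$. With $\phi_t:=e^{t\bT_k}\phi$, \eqref{eq:tail} gives
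\[
\frac{\mathrm d}{\mathrm dt}\<\phi_t,\bH_2\phi_t\>=-N\<\phi_t,Y\phi_t\>+O(N^{-\infty}).
\]
Integrate over $t\in[0,1]$, and apply~\eqref{eq:lie} to $A$, and to $Y$ with $tS_k$ in place of $S_k$. This gives
\[
\<e^{\bT_k}\phi,(\bH_2+NA)e^{\bT_k}\phi\>=\<\phi,(\bH_2+NA')\phi\>+O(N^{1-(n+1)\gamma/2}),
\]
where $A'$ consists of the terms of degree at most $n$ in
\begin{equation}\label{eq:recursion}
\sum_{i\ge0}\frac{\ad^iA}{i!}-\sum_{i\ge0}\frac{\ad^iY}{(i+1)!},\qquad \ad:=N[\,\cdot\,,S_k].
\end{equation}
Since $\ad$ raises degrees, $A'$ is $A-Y$ plus symmetric terms of degree greater than $k$. Thus $A'$ has no off-diagonal terms of degree at most $k$.

After the step $k=n$, only soft and regular terms remain. The regular terms are the $R_k$. The soft terms, together with $\sum_{j\le d_0}\hat\xi_j^2+\hbar E_B$, define $\Op(\Phi_n)$, and $\Phi_n$ is real because they are symmetric. This proves~\eqref{eq:normal}. The terms of each degree do not depend on $n$, so the $\Phi_n$ are the truncations of a single series $\Phi$.

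Finally, we pass to symbols. The symbol of $\bU^*\bP_n\bU/N$ is the Taylor polynomial of $F_\tau\circ\kappa$. By Lemma~\ref{lem:algebra}(i), the recursion~\eqref{eq:recursion} becomes the Lie series for composition with the time-one flow of a real Hamiltonian, which is a fixed multiple of the symbol of $S_k$. This Hamiltonian vanishes on $\{\zeta=0\}$, because $S_k$ is off-diagonal. Its vector field takes values in $\CC^d\oplus\Dom D$, because the kernels lie in $\Dom D^{(l)}$. The symbols of the $R_k$ are at least quadratic in $\zeta$. This proves Theorem~\ref{thm:main}(ii).
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:quadratic}}

We first split off the modes of zero frequency, and then apply the known theory to the rest.

Write $\varsigma(z,z'):=\Im\<z,z'\>=\Re\<iz,z'\>$, and let $\cK_0:=\{v\in\cK:\varsigma(v,\cdot)=0\text{ on }\cK\}$. For $v\in\cK_0$, the vector $iv$ is real-orthogonal to $\cK$, so $\tilde v:=L^{-1}(iv)$ is defined. The pairing $\varsigma(v',\tilde v)=\Re\<iv',L^{-1}(iv)\>$ is positive definite on $\cK_0$. It follows that $\varsigma$ is non-degenerate on
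\[
\mathcal S:=\cK\oplus\{\tilde v:v\in\cK_0\}\subset\Dom T_+ .
\]
Indeed, if $k+\tilde v$ is $\varsigma$-orthogonal to $\mathcal S$, then pairing with $\cK_0$ gives $v=0$. Pairing with $\cK$ then gives $k\in\cK_0$, and pairing with $\tilde k$ gives $k=0$.

Put $d_0:=\dim\cK_0$ and $2d:=\dim\mathcal S$. By counting dimensions, the symplectic complement of $\cK$ in $\mathcal S$ is $\cK_0$, so $\cK$ is coisotropic in $\mathcal S$. The form $q|_{\mathcal S}$ is a sum of squares of $d_0$ independent linear forms which vanish on $\cK$. These Poisson-commute, so they can be taken as the coordinates $\xi_1,\dots,\xi_{d_0}$ of a symplectic basis of $\mathcal S$.

Let $\mathcal S'$ be the symplectic complement of $\mathcal S$ in $\fh_+$. It is $q$-orthogonal to $\mathcal S$, because $\Re\<L\tilde v,z\>=\varsigma(v,z)$. Moreover $q\ge c\|\cdot\|^2$ on $\mathcal S'$, because $\mathcal S'$ is closed, it meets $\cK$ trivially, and $L$ has compact resolvent.

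Let $\mathfrak f\subset\Dom T_+$ be the complex span of $\mathcal S$, and fix a complex subspace $\CC^d\subset\mathfrak f$, with orthogonal complement $\fg$ in $\fh_+$. By Witt's theorem, there is a symplectic map which is the identity on $\mathfrak f^\perp$ and sends the standard basis of $\CC^d$ to our basis of $\mathcal S$. It sends $\fg$ onto $\mathcal S'$. The part of $q$ which is not invariant under phase rotations is $\Re\<z\otimes z,w(u_0\otimes u_0)\>$, and our map differs from the identity by finite rank. So it transforms $q$ into
\[
\sum_{j\le d_0}\xi_j^2+q'(\zeta),\qquad q'(\zeta)=\<\zeta,A\zeta\>+\Re\<\zeta\otimes\zeta,g\>\ge c\|\zeta\|^2,
\]
where $A$ is a bounded perturbation of the compression of $T$ to $\fg$, and $g\in\otimes_s^2\fg$. Its implementer acts only on $\cF(\mathfrak f)$, and transforms $\bH_B$ into the quantization of this form, up to a constant.

Varying the phase of $\zeta$ gives $|\<\zeta\otimes\zeta,g\>|\le\<\zeta,A\zeta\>-c\|\zeta\|^2$. Since $g$ has finite norm, this implies that $A\ge c$ and $|\<\zeta\otimes\zeta,g\>|\le(1-c')\<\zeta,A\zeta\>$ for some $c'>0$. Under these conditions, \cite[Theorems 1 and 2]{NNS} provide a Bogoliubov map of $\fg$ which transforms $q'$ into $\<\zeta,D\zeta\>$, and the quantization of $q'$ into $\dG(D)$ plus a constant. The map is bounded and invertible, so $D$ is strictly positive and has compact resolvent. Composing the two maps gives~\eqref{eq:quadratic}. The constant is $E_B$ because the other two terms have infimum zero.

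Under Assumption~\ref{ass:crit}, $\cK$ consists of real vectors, so $\cK_0=\cK$ and $d_0=d$. Write $\kappa(x,\xi,0)=x\cdot v'+\xi\cdot v''$. For $z=\kappa(x,\xi,\zeta)$, \eqref{eq:quadratic} gives $\Re\<Lv''_k,z\>=\xi_k=\varsigma(v'_k,z)$. So $Lv''_k=iv'_k$, and
\[
\Re\<iv'_j,L^{-1}(iv'_k)\>=\varsigma(v'_j,v''_k)=\delta_{jk}.
\]
The basis $v'$ therefore differs from $v$ by a real orthogonal matrix. This matrix acts unitarily on $\CC^d$ and preserves $|\xi|^2$, so it can be absorbed into $\kappa$. \qed

\end{document}
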